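\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title{A Barth--Larsen theorem for submanifolds of small codimension\\ of a rational homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

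\begin{abstract}
Let $X$ be a complex submanifold of codimension $c$ of a rational homogeneous space $M=G/P$ of dimension $n$. Sommese's theorem compares the homotopy groups of $X$ and $M$ in a range limited by the coampleness of $M$, which can be of order $\sqrt n$. We show that in small codimension the true range is $n-O(c)$.
{\em Theorem.} {\it If $M=\Gr(k,k+l)$ with $c<k\leq l$ and $l-k\geq 2c-3$, then $\pi_j(M,X)=0$ for $j\leq n-2c+1$, exactly as in projective space. If $M$ is arbitrary, $c$ is below an explicit bound read off the Dynkin diagram, and $X$ dominates the base of every elementary contraction of $M$, then $X$ meets every subvariety of dimension $c$, and $\pi_j(M,X)=0$ for $j\leq n-3c+2$.}
The domination condition is empty in Picard number one, and the bound $c<k$ is optimal. The proof combines a theorem on tangencies, obtained from the symplectic geometry of the moment map, with a study of the vanishing cycles of the family of intersections $X\cap gX$.
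\end{abstract}

\section*{Introduction}

By the theorem of Barth and Larsen (\cite{Ba}, \cite{La}), a submanifold $X$ of codimension $c$ of the complex projective space $\PP^n$ satisfies $\pi_j(\PP^n,X)=0$ for $j\leq n-2c+1$. When $c$ is small, this determines the cohomology of $X$ in all degrees except a few around the middle.

For a submanifold $X$ of codimension $c$ of a rational homogeneous space $M=G/P$ of dimension $n$, Sommese proved (\cite{So2}, see also \cite{SV}) that
\begin{equation}\label{som}
\pi_j(M,X)=0\quad\text{for}\quad j\leq \ca(M)-2c+1.
\end{equation}
Here $\ca(M)$ is the coampleness of $M$. By Goldstein \cite{Go1} it is at least the minimum of the ranks of the simple factors of $G$, but it is usually far smaller than $n$. The Grassmannian $\Gr(k,k+l)$ of $k$-planes in $\mathbb C^{k+l}$ has dimension $kl$ and coampleness $k+l-1$, so that \eqref{som} reaches only a small part of the cohomology of $X$, even when $c=2$. For a product of two projective spaces, B\u adescu and Repetto \cite{BR} improved the consequences of \eqref{som} for the Picard group by taking the projections of $X$ into account.

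Our purpose is to show that, in small codimension, the coampleness can be replaced by the dimension. Let $D$ be the Dynkin diagram of $G$, and let $\Sigma\subseteq D$ be the set of marked vertices, i.e.\ of simple roots which are not roots of the Levi factor of $P$. Forgetting the mark $\alpha\in\Sigma$ gives an elementary contraction $p_\alpha\colon M\to M_\alpha$. Define the {\em width} $w(M)$ as the largest integer $w$ such that every connected component of $D$ and of $D\setminus\Sigma$ has at least $w$ vertices, and any two marked vertices in the same component of $D$ are at distance at least $w$. For instance $w(\Gr(k,k+l))=k-1$ if $2\leq k\leq l$, and the Lagrangian Grassmannian of $\mathbb C^{2m}$ has width $m-1$. Following Debarre \cite{De} and Perrin \cite{Pe}, we call $X$ {\em cumbersome} if it meets every closed subvariety of $M$ of dimension $\geq c$.

\medskip

\noindent{\bf Main Theorem.} {\em Let $X$ be a submanifold of codimension $c\geq1$ of a rational homogeneous space $M$ of dimension $n$. Assume that one of the following two conditions holds:
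\begin{enumerate}
\item[\rm (a)] $6c\leq w(M)$, and $p_\alpha(X)=M_\alpha$ for every $\alpha\in\Sigma$ $($the latter is automatic if $M$ has Picard number one$)$;
\item[\rm (b)] $M=\Gr(k,k+l)$, with $c<k\leq l$ and $4c\leq k+l+2$.
\end{enumerate}
Then:
\begin{enumerate}
\item[\rm i)] $X$ is cumbersome, and its normal bundle is $(c-1)$-ample in the sense of Sommese.
\item[\rm ii)] $\pi_j(M,X)=0$ for $j\leq n-3c+2$. In particular $H^j(M,\ZZ)\to H^j(X,\ZZ)$ is an isomorphism for $j\leq\dim X-2c+1$.
\item[\rm iii)] If $M=\Gr(k,k+l)$ with $c<k\leq l$ and $l-k\geq 2c-3$ $($which implies {\rm (b)}$)$, then $\pi_j(M,X)=0$ for $j\leq n-2c+1$.
\end{enumerate}}

\medskip

For example, for any submanifold of codimension $6$ of the $200$-dimensional Grassmannian $\Gr(10,30)$, the groups $\pi_j(M,X)$ vanish for $j\leq189$, whereas \eqref{som} gives $j\leq18$.

The bound $c<k$ is optimal. The submanifold $X=\Gr(k,k+l-1)$ of $\Gr(k,k+l)$ has codimension $k$. It misses a sub-Grassmannian of dimension $(k-1)l$, and the top Chern class of the universal quotient bundle restricts to zero on it. Hence $\pi_j(M,X)\neq0$ for some $j\leq 2l$. So when $c$ passes from $k-1$ to $k$, with $l$ large, the connectivity drops from about $kl$ to less than $2l$. The surjectivity in (a) is also needed, as one sees by taking $X=Y\times\PP^s\subset\PP^r\times\PP^s$, with $Y$ a smooth hypersurface of degree $\geq3$. The range in iii) cannot be enlarged without enlarging the range of Barth's theorem in $\PP^n$ itself (Remarks \ref{last}). On the other hand, the range in ii) falls short of the Barth--Larsen range by $c-1$. We do not know whether this loss is necessary under our hypotheses, and we do not claim that the constant $6$ in (a) is optimal.

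In section 1 we bound the connectivity of $(M,X)$ in terms of the contact loci of $X$, which are the fibers of the moment map on the conormal bundle. The use of this map, and of the partial ampleness of the normal bundle in theorems of Lefschetz type, is due to Sommese, Goldstein and Van de Ven (\cite{So1}, \cite{So2}, \cite{Go2}, \cite{SV}). In particular the passage from i) to ii) should be regarded as an instance of their theory. Part iii) requires a finer invariant than ampleness, modelled on the defect of semismallness in the Lefschetz theorem with large fibers of Goresky and MacPherson \cite{GM}, so we give a complete proof. The main new point is in section 2. It is a theorem on tangencies, in the spirit of Zak's \cite{Za}: at a general point of a submanifold of small codimension of a Grassmannian, every nonzero conormal vector has large rank. In section 3 we deduce that $X$ is cumbersome, and prove the Main Theorem.

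The earlier results which go beyond \eqref{som} by numerical means take cumbersomeness, or a similar positivity condition, as a hypothesis. Debarre \cite{De} obtained connectedness and simple connectedness theorems in Grassmannians and in products of projective spaces. Arrondo and Caravantes \cite{AC} and Perrin \cite{Pe} computed Picard or N\'eron--Severi groups in several homogeneous spaces, and Laterveer \cite{Lat} treated $H^1$ and, under further assumptions, holomorphic forms. Part i) shows that in small codimension this hypothesis follows from smoothness. Equivalently, all the Schubert coefficients of $[X]$ are positive. This extends, in our range, the non-smoothability results for individual Schubert classes and their multiples that go back to Hartshorne, Rees and Thomas (\cite{HRT}, \cite{Br}, \cite{Co}). Smoothness is essential in i), as Schubert varieties show.

\medskip

We work over $\mathbb C$. Submanifolds are closed, connected and nonempty. The group $G$ is semisimple and simply connected, and $\fg$ is its Lie algebra.

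\section{A general result on submanifolds of $G/P$}

In this section $X$ is any submanifold of codimension $c\geq1$ of $M=G/P$, with normal bundle $N$, and $n=\dim M$.

We use Kleiman's transversality theorem \cite{Kl} and its usual consequences throughout. The class of a subvariety of $M$ is a nonzero combination of Schubert classes with nonnegative coefficients. Products of such combinations again have nonnegative coefficients. For closed irreducible subvarieties $Y,Y'$, one has $[Y]\cdot[Y']\neq0$ if and only if $Y$ meets a general translate of $Y'$, if and only if it meets every translate. Thus $X$ is cumbersome if and only if $[X]\cdot[Y]\neq0$ for every Schubert variety $Y$ of dimension $c$.

The surjections $\fg\to T_xM$, $a\mapsto a_x$, embed $T^*M$ in $M\times\fg^*$. The second projection is the moment map $\mu\colon T^*M\to\fg^*$. Let $\Lambda\subset T^*M$ be the conormal bundle of $X$ with its zero section removed. For $\xi\in\fg^*\setminus\{0\}$, the {\em contact locus} of $\xi$ is the closed subset
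$$F_\xi:=\{x\in X\mid \xi\in\mu(N_x^\vee)\}\cong\Lambda\cap\mu^{-1}(\xi).$$
The bundle $N$ is generated by $\fg$, and the $F_\xi$ are the fibers of the resulting morphism from the projectivized conormal bundle to projective space. So $N$ is $r$-ample in the sense of \cite{So1} if and only if $\dim F_\xi\leq r$ for all $\xi\neq0$.

\begin{lemma}\label{euler}
Every closed irreducible subvariety $F\subseteq F_\xi$ satisfies $[X]\cdot[F]=0$. In particular, if $X$ is cumbersome then $\dim F_\xi\leq c-1$ for all $\xi\neq0$.
\end{lemma}

\begin{proof}
The vector $\xi$ is a nowhere vanishing section of $N^\vee|F$, so $c_c(N)|F=0$. By the self-intersection formula, $c_c(N)$ is the restriction of $[X]$ to $X$.
\end{proof}

For $g\in G$ and $\xi\neq0$ put $C(g,\xi):=F_\xi\cap gF_{g^{-1}\xi}$. This is the set of points at which $\xi$ is conormal to both $X$ and $gX$.

\begin{definition}
The {\em defect} $\delta(X)$ is the least integer $\delta\geq0$ for which the constructible set
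$\{(g,\xi)\in G\times(\fg^*\setminus\{0\})\mid\dim C(g,\xi)>\delta\}$
has dimension $<\dim G$.
\end{definition}

\begin{lemma}\label{bounds}
Let $\delta\geq0$. Each of the following conditions implies $\delta(X)\leq\delta$:
\begin{enumerate}
\item[\rm i)] $\dim F_\xi\leq\delta$ for all $\xi\neq0$;
\item[\rm ii)] the set $\Xi:=\{(g,\lambda)\in G\times\Lambda\mid g^{-1}\lambda\in\Lambda\}$ has dimension $\leq\dim G+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first case is clear. For the second, $C(g,\xi)$ is the fiber over $(g,\xi)$ of the map $\Xi\to G\times\fg^*$, $(g,\lambda)\mapsto(g,\mu(\lambda))$.
\end{proof}

Consider now
$$Z:=\{(g,x)\in G\times X\mid gx\in X\},\qquad \pi\colon Z\to G,\quad\pi(g,x)=g.$$
The action map $G\times X\to M$ is smooth, so $Z$ is smooth of pure dimension $\dim G+n-2c$. The map $\pi$ is proper, and its fiber over $1$ is $X$.

Identify $T_gG$ with $\fg$ by right translation. At $(g,x)\in Z$, with $y=gx$, the image of $d\pi$ is $\{a\in\fg\mid a_y\in T_yX+T_y(gX)\}$. Hence, for $\xi\neq0$,
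\begin{equation}\label{crit}
\xi\circ d\pi_{(g,x)}=0\quad\Longleftrightarrow\quad gx\in C(g,\xi).
\end{equation}

We need some standard facts on perverse sheaves with coefficients in a field $\KK$ (\cite{KS}, Chapters VIII and X; see also \cite{GM}). Write $\phi_h$ for the vanishing cycle functor of a holomorphic function $h$, shifted so that it preserves perverse sheaves.
\begin{enumerate}
\item[(P1)] The functor $\phi_h$ commutes with the perverse cohomology functors ${}^pH^j$ and with proper direct images. For a complex $K$ constructible with respect to a Whitney stratification, $\phi_hK$ is supported on the stratified critical locus of $h$.
\item[(P2)] Let $\mathcal P$ be a perverse sheaf on a complex algebraic manifold, constructible with respect to a Whitney stratification. If $\mathcal P$ is not a shifted local system, then its microsupport contains the conormal bundle of a stratum $S$ of positive codimension. Let $(g,\xi)$ be a general point of this conormal bundle, and let $h$ be a germ with $h(g)=0$ and $dh_g=\xi$, such that $h|S$ has a nondegenerate critical point at $g$. Then $g$ is an isolated stratified critical point of $h$, and $(\phi_h\mathcal P)_g\neq0$.
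\item[(P3)] A perverse sheaf whose support has dimension $\leq r$ has no cohomology sheaves in degrees $<-r$. Its cohomology sheaf in degree $-r$ has no nonzero section supported on a closed subvariety of dimension $<r$.
\end{enumerate}

\begin{lemma}\label{lisse}
Put $\nu:=n-2c-\delta(X)$. The sheaf $R^j\pi_*\KK$ is locally constant for $j<\nu$. For $j\leq\nu$ the restriction map $H^0(G,R^j\pi_*\KK)\to(R^j\pi_*\KK)_1=H^j(X,\KK)$ is injective.
\end{lemma}

\begin{proof}
Let $\delta=\delta(X)$ and $K=R\pi_*\KK[\dim Z]$. Choose algebraic Whitney stratifications of $Z$ and $G$ such that $\pi$ maps each stratum submersively onto a stratum. We claim that ${}^pH^i(K)$ is a shifted local system for every $i<-\delta$.

Suppose that ${}^pH^i(K)$ is not a shifted local system, and choose $S$, $(g,\xi)$ and $h$ as in (P2). The conormal bundle of $S$ has dimension $\dim G$. By the definition of the defect we may therefore assume that $\xi\neq0$ and $\dim C(g,\xi)\leq\delta$. Near $g$ the complex $\phi_hK$ is supported at $g$, so (P1) gives
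\begin{equation}\label{van}
0\neq\big(\phi_h\,{}^pH^i(K)\big)_g=H^i\big((\phi_hK)_g\big)=\mathbb H^i\big(\pi^{-1}(g),\,\phi_{h\circ\pi}\KK[\dim Z]\big).
\end{equation}
A critical point of $h\circ\pi$ on the manifold $Z$ maps to a stratified critical point of $h$. So, over a small neighbourhood of $g$, the critical locus of $h\circ\pi$ lies in $\pi^{-1}(g)$, and by \eqref{crit} it is isomorphic to $C(g,\xi)$. The perverse sheaf $\phi_{h\circ\pi}\KK[\dim Z]$ is supported on this locus. By (P3) it lives in degrees $\geq-\delta$, and \eqref{van} forces $i\geq-\delta$. This proves the claim.

It follows that ${}^p\tau_{<-\delta}K$ has locally constant cohomology sheaves, all in degrees $<-\delta-\dim G$. By (P3), ${}^p\tau_{\geq-\delta}K$ lives in degrees $\geq-\delta-\dim G$. Since $\nu-\dim Z=-\delta-\dim G$, we conclude that $R^j\pi_*\KK$ is locally constant for $j<\nu$, and that
$$R^\nu\pi_*\KK=\mathcal H^{-\dim G}\big({}^pH^{-\delta}(K)\big).$$
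The injectivity is now clear for $j<\nu$. A global section of $R^\nu\pi_*\KK$ with zero germ at $1$ vanishes on a neighbourhood of $1$. Hence it vanishes on the open stratum, which is dense and connected. By (P3) it is zero.
\end{proof}

We can now prove the result of this section.

\begin{theorem}\label{gen}
One has $H_j(M,X;\ZZ)=0$ for $j\leq n-2c+1-\delta(X)$. If $X$ is simply connected, then $\pi_j(M,X)=0$ in the same range.
\end{theorem}

\begin{proof}
We may assume $\nu\geq0$. Let $\Pi$ be the space of continuous paths $\gamma\colon[0,1]\to G$ with $\gamma(0)=1$, and let $\varepsilon(\gamma)=\gamma(1)$. Then $\Pi$ is contractible, and $\varepsilon\colon\Pi\to G$ is a locally trivial fibration. Its fibers are connected because $G$ is simply connected. Put
$$E:=\{(\gamma,x)\in\Pi\times M\mid\gamma(1)x\in X\}.$$
The map $(\gamma,x)\mapsto(\gamma,\gamma(1)x)$ identifies $E$ with $\Pi\times X$. The projection $E\to M$ then becomes the composition of $\varepsilon\times\mathrm{id}$ with the fiber bundle $G\times X\to M$, $(g,y)\mapsto g^{-1}y$. So $E\to M$ is a fibration, homotopy equivalent to the inclusion $X\subset M$. Let $\Phi$ be its fiber. As $M$ is simply connected, the monodromy on the cohomology of $\Phi$ is trivial.

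The restriction of $E$ to $X$ is $\widetilde Z:=\Pi\times_GZ$. The constant path defines a section $s\colon X\to\widetilde Z$, whose image is a fiber of the proper map $\widetilde Z\to\Pi$. All these spaces are metrizable and locally contractible, so their sheaf cohomology and singular cohomology agree. By proper base change, the Leray spectral sequence of $\widetilde Z\to\Pi$ has
$$E_2^{a,b}=H^a(\Pi,\varepsilon^*R^b\pi_*\KK).$$
By Lemma \ref{lisse} this vanishes for $a>0$ and $b<\nu$. So for $j\leq\nu$ the group $H^j(\widetilde Z,\KK)$ injects into $E_2^{0,j}$. Since $\varepsilon$ has local sections and connected fibers, $E_2^{0,j}=H^0(G,R^j\pi_*\KK)$. Using Lemma \ref{lisse} again, we see that $s^*\colon H^j(\widetilde Z,\KK)\to H^j(X,\KK)$ is injective for $j\leq\nu$. As $s$ is a section, the pull-back
\begin{equation}\label{iso}
H^j(X,\KK)\to H^j(\widetilde Z,\KK)\quad\text{is bijective for } j\leq\nu .
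\end{equation}

For $j=0$ this says that $\Phi$ is connected. Suppose that $i>0$ is minimal with $H^i(\Phi,\KK)\neq0$. Because of the section, the Serre spectral sequence of $\widetilde Z\to X$ gives an exact sequence
$$0\to H^i(X,\KK)\to H^i(\widetilde Z,\KK)\to H^i(\Phi,\KK)\to0,$$
and \eqref{iso} shows that $i>\nu$. The Serre spectral sequence of $E\to M$ now gives $H^j(M,X;\KK)=0$ for $j\leq\nu+1$. This holds for every field $\KK$, and the integral homology of $(M,X)$ is finitely generated. The first assertion follows, and the second is the relative Hurewicz theorem.
\end{proof}

\begin{corollary}\label{cumb}
If $X$ is cumbersome, then $H_j(M,X;\ZZ)=0$ for $j\leq n-3c+2$.
\end{corollary}

\begin{proof}
By Lemmas \ref{euler} and \ref{bounds}, i), we have $\delta(X)\leq c-1$.
\end{proof}

\begin{remark}
The range in Corollary \ref{cumb} can be attained. The Segre variety $\PP^1\times\PP^3\subset\PP^7$ lies on a smooth quadric $M$, defined by a symplectic form on $\mathbb C^4$. It is cumbersome in $M$ because $b_4(M)=1$. Here $n-3c+2=2$, and $H_3(M,X;\ZZ)\neq0$ because $b_2(X)=2$.

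In a product of two projective spaces every contact locus lies in a fiber of one of the projections. So $\delta(X)$ is at most the larger of the dimensions of the two projections of $X$, which is the correction term appearing in \cite{BR}.
\end{remark}

\section{Tangencies and the rank of conormal vectors}

In this section $M$ belongs to one of three families.
\begin{enumerate}
\item[(A)] $M=\Gr(k,V)$, with $\dim V=k+l$ and $k\leq l$. Here $T_U^*M=\Hom(V/U,U)$.
\item[(C)] $M=\LG(m)$, the variety of Lagrangian subspaces of a symplectic space $V$ of dimension $2m$. Here $T_U^*M=\Sym^2U$.
\item[(D)] $M=\OG(m)$, one family of maximal isotropic subspaces of a nondegenerate quadratic space $V$ of dimension $2m$. Here $T_U^*M=\bigwedge^2U$.
\end{enumerate}
The moment map is the natural inclusion of $T_U^*M$ in $\mathfrak{sl}(V)$, $\Sym^2V$ or $\bigwedge^2V$, and we use it to identify a covector with its image $\xi$. A covector thus has a rank $\rho$ (even in case (D)) and an image $\im\xi\subseteq U$. The covectors of rank $\rho$ form a single $G$-orbit $W_\rho\subset T^*M$. For $\xi\in\mu(W_\rho)$, the fiber $\mu^{-1}(\xi)$ lies in $W_\rho$. It is identified with the subvariety $B_\xi$ of $M$ given by
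$$B_\xi=\{U\mid\im\xi\subseteq U\subseteq\ker\xi\}\cong\Gr(k-\rho,k+l-2\rho)\quad\text{in case (A)},$$
$$B_\xi=\{U\mid\im\xi\subseteq U\}\cong\LG(m-\rho)\ \text{ or }\ \OG(m-\rho)\quad\text{in cases (C), (D)}.$$
Its dimension $b_\rho$ is respectively $(k-\rho)(l-\rho)$, $\binom{m-\rho+1}2$ and $\binom{m-\rho}2$. In each case this is also the codimension of the set of matrices of rank $\rho$ in $T_U^*M$. Therefore
\begin{equation}\label{dims}
\dim W_\rho=2n-b_\rho,\qquad\dim\mu(W_\rho)=2n-2b_\rho .
\end{equation}
For a submanifold $X\subset M$ we have $F_\xi\subseteq B_\xi$. The next lemma says that conormal vectors of low rank can be abundant only if their contact loci are large.

\begin{lemma}\label{isotropic}
Suppose that $\Lambda\cap W_\rho\neq\varnothing$, and let $f_\rho$ be the maximum of $\dim F_\xi$ for $\xi\in\mu(W_\rho)$. Then $\dim(\Lambda\cap W_\rho)\leq n-b_\rho+f_\rho$.
\end{lemma}

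\begin{proof}
Let $\omega$ be the symplectic form of $T^*M$. The tangent space of the orbit $W_\rho$ at $\lambda$ consists of the vectors $a_\lambda$ with $a\in\fg$, and $\omega(a_\lambda,a'_\lambda)=\langle\mu(\lambda),[a,a']\rangle$ up to a universal sign (see \cite{CG}, Chapter 1). So, up to sign, $\omega|W_\rho$ is the pull-back of the Kirillov--Kostant symplectic form of the coadjoint orbit $\mu(W_\rho)$. Now $\omega$ vanishes on $\Lambda$. By generic smoothness, the image under $\mu$ of each component of $\Lambda\cap W_\rho$ is isotropic at its general point. By \eqref{dims} this image has dimension $\leq n-b_\rho$. The fibers of $\mu$ on $\Lambda\cap W_\rho$ are the $F_\xi$, and the lemma follows.
\end{proof}

In case (A) the Schubert classes $\sigma_\lambda$, of codimension $|\lambda|$, are indexed by the partitions $\lambda$ with at most $k$ rows and $l$ columns. Consider a sub-Grassmannian $\{U\mid A\subseteq U\subseteq B\}\cong\Gr(k',k'+l')$. The restriction of $\sigma_\lambda$ to it is $\sigma_\lambda$ if $\lambda$ has at most $k'$ rows and $l'$ columns, and is zero otherwise.

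In cases (C) and (D) the Schubert classes are indexed by the strict partitions with parts $\leq m_1$, where $m_1=m$ and $m_1=m-1$ respectively. A Schubert variety of dimension $\leq c<m$ lies in a subvariety $\{U\mid A\subseteq U\}$ isomorphic to $\LG(c)$, respectively to $\OG(c+1)$.

The following fact is well known (cf.\ \cite{MOS}).

\begin{lemma}\label{prod}
The product of the classes of two nonzero effective cycles on $M$ is nonzero if the sum of their codimensions is less than $k+l$ in case {\rm (A)}, or less than $m$ in cases {\rm (C)} and {\rm (D)}.
\end{lemma}

\begin{proof}
It is enough to treat two Schubert classes. Recall that $\sigma_\lambda\sigma_\kappa\neq0$ if and only if $\lambda$ is contained in the partition $\kappa^\vee$ indexing the class dual to $\sigma_\kappa$.

In case (A), if this fails then $\lambda_i+\kappa_{k+1-i}\geq l+1$ for some $i$. Both terms are positive, so $|\lambda|+|\kappa|\geq(\lambda_i+i-1)+(\kappa_{k+1-i}+k-i)\geq k+l$.

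In the other cases, the parts of $\kappa^\vee$ are the elements of $\{1,\dots,m_1\}$ which are not parts of $\kappa$. If $|\lambda|+|\kappa|\leq m_1$, then $\kappa^\vee_i=m_1+1-i\geq\lambda_i$ for all $i\leq|\lambda|$, so $\lambda\subseteq\kappa^\vee$.
\end{proof}

\begin{definition}
Fix $c\geq2$. We say that $M$ is {\em admissible} in the following three cases, and in each case we specify which covectors are called {\em large}:
\begin{enumerate}
\item[1)] $M$ is a projective space; every nonzero covector is large.
\item[2)] $M$ is of type (A) with $c<k\leq l$ and $4c\leq k+l+2$; large means of rank $\geq c$.
\item[3)] $M$ is of type (C) or (D) with $4c\leq m+2$; large means of rank $\geq2c-1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{tang}
Let $X$ be a submanifold of codimension $c\geq2$ of an admissible space $M$. At a general point of $X$, every nonzero conormal vector is large.
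\end{theorem}

\begin{proof}
There is nothing to prove for a projective space. In the other cases, call an integer $\rho\geq1$ {\em generic} if the constructible set of points $U\in X$ such that $N_U^\vee$ contains a covector of rank $\rho$ is dense in $X$. We must show that the generic ranks are large.

If $\rho$ is generic, then $\dim(\Lambda\cap W_\rho)\geq\dim X+1=n-c+1$. Lemma \ref{isotropic} gives $f_\rho\geq b_\rho-(c-1)$. So for some $\xi$ of rank $\rho$, the contact locus $F_\xi$ has a component $F$ of codimension $\leq c-1$ in $B_\xi$. Assume in addition that covectors of rank $\rho$ are not large. Then $k+l-2\rho\geq2c$ in case (A), and $m-\rho\geq2c$ in cases (C) and (D). If $[X]|B_\xi$ were nonzero, Lemma \ref{prod} applied in $B_\xi$ would show that $[X]\cdot[F]$ is the class of a nonzero effective cycle. This is excluded by Lemma \ref{euler}. We have proved:

\medskip

$(*)$ {\em If $\rho$ is generic and covectors of rank $\rho$ are not large, then $[X]|B_\xi=0$ for $\xi$ of rank $\rho$.}

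\medskip

In cases (C) and (D), such a $B_\xi$ contains a translate of every Schubert variety of dimension $c$, because $m-\rho\geq c+1$. So $(*)$ would give $[X]=0$, which is absurd. This settles these two cases.

In case (A), let $h$ be the least number of rows of a partition occurring in $[X]$. Then $1\leq h\leq c<k$. For $\rho\leq c-1$ we have $l-\rho\geq c$, since $l\geq(k+l)/2\geq2c-1$. So a partition of $c$ has at most $l-\rho$ columns, and $(*)$ becomes:

\medskip

$(**)$ {\em If $\rho\leq c-1$ is generic, then $\rho>k-h$.}

\medskip

If $h=1$, then $k-h\geq c$, and $(**)$ shows that no $\rho\leq c-1$ is generic, as required. It remains to rule out $h\geq2$.

Suppose $h\geq2$ and put $j=k-h+1$, so that $1\leq j\leq k-1$. For a $j$-plane $A\subset V$, the class $[X]$ restricts to zero on $\{U\mid A\subseteq U\}\cong\Gr(h-1,h-1+l)$. Hence a general $A$ lies in no member of $X$. In other words, the morphism
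$$q\colon\{(U,A)\in X\times\Gr(j,V)\mid A\subseteq U\}\to\Gr(j,V)$$
is not dominant. Its source is smooth, so $dq$ is nowhere surjective. A tangent vector at $(U,A)$ is a pair consisting of $\varphi\in T_UX\subset\Hom(U,V/U)$ and $\psi\in\Hom(A,V/A)$, such that $\psi\equiv\varphi|A$ modulo $U$. Thus the restriction map $T_UX\to\Hom(A,V/U)$ is never surjective. Dually, for every $U\in X$ and every $j$-plane $A\subset U$ there is a nonzero $\xi\in N_U^\vee$ with $\im\xi\subseteq A$.

Fix $U\in X$. For $\xi$ of rank $\rho\leq j$, the $j$-planes of $U$ containing $\im\xi$ form a subvariety of codimension $\rho(k-j)$ of $\Gr(j,U)$. These subvarieties cover $\Gr(j,U)$, while $[\xi]$ moves in a projective space of dimension $c-1$. So $N_U^\vee$ contains a covector of some rank $\rho$ with
$$1\leq\rho\leq j\quad\text{and}\quad\rho(k-j)\leq c-1.$$
Since $j(k-j)\geq k-1\geq c$, we have $\rho\neq j$. Thus $\rho\leq k-h$ and $\rho\leq c-1$. This holds at every point of $X$, so one of these finitely many values of $\rho$ is generic. This contradicts $(**)$.
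\end{proof}

\section{Cumbersomeness and proof of the Main Theorem}

We first show that a large covector imposes the expected number of conditions on the tangent space of a small Schubert variety. For $M$ of type (A), (C) or (D) and $U\in M$, let $L$ be $\GL(U)\times\GL(V/U)$ in case (A), and $\GL(U)$ otherwise. The group $L$ acts on $T_UM$, and each of its elements acts as the differential of an element of $G$ fixing $U$.

\begin{lemma}\label{linear}
Let $c\geq 2$, let $M$ be admissible, and let $\xi\in T_U^*M$ be large. Let $Y$ be a translate of a Schubert variety of dimension $t\leq c$ having $U$ as a smooth point, and put $T=T_UY$. Then the closed subset $\{g\in L\mid\xi|gT=0\}$ has codimension $\geq t$ in $L$.
\end{lemma}

\begin{proof}
We may assume $t\geq1$. For a projective space the assertion is clear, since $L$ is transitive on nonzero covectors. In the other cases let $\rho$ be the rank of $\xi$.

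In case (A), the variety $Y$ corresponds to a Young diagram with $t$ boxes. If this diagram has $p$ rows and $q$ columns, then $p+q\leq t+1\leq\rho+1$, and $Y$ lies in a sub-Grassmannian $\Gr(p,p+q)$. Hence $T\subseteq E\otimes E'$, with $E\subseteq U^\vee$ of dimension $p$ and $E'\subseteq V/U$ of dimension $q$. View $\xi$ as a bilinear form of rank $\rho$ on $U^\vee\times V/U$. Restriction defines a smooth morphism $L\to\Hom(E,U^\vee)\times\Hom(E',V/U)$. So it suffices to bound the codimension of the set $R$ of pairs $(u,v)$ for which the form $\xi(u\,\cdot,v\,\cdot)$ vanishes on $T$.

The maps $u$ for which $e\mapsto\xi(ue,\cdot)$ has a kernel of dimension $s$ form a subset of codimension $s(\rho-p+s)$. For such a $u$, the linear map $v\mapsto\xi(u\,\cdot,v\,\cdot)$ has image of codimension $sq$ in $(E\otimes E')^\vee$. Vanishing on $T$ therefore imposes at least $t-sq$ independent linear conditions on $v$. The corresponding part of $R$ has codimension at least $t+s(\rho-p-q+s)$, and this is $\geq t$ for every $s\geq0$.

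In cases (C) and (D), we have $T\subseteq\Sym^2E$, respectively $T\subseteq\bigwedge^2E$, for a subspace $E\subseteq U^\vee$ of dimension $p=c$, respectively $p=c+1$. View $\xi$ as a symmetric or alternating form on $U^\vee$. As before we may work in $\Hom(E,U^\vee)$. Consider the open set where $E\to U^\vee/\ker\xi$ is injective. There $\xi(\dot u\,\cdot,u\,\cdot)$ runs through all bilinear forms on $E$ as $\dot u$ varies. So $u\mapsto u^*\xi$ is a submersion to the space of symmetric or alternating forms on $E$, and the condition $(u^*\xi)|T=0$ has codimension $t$. The complement of this open set has codimension $\rho-p+1$. This is $\geq c\geq t$, because $\rho\geq2c-1$, and in case (D) $\rho$ is even.
\end{proof}

\begin{theorem}\label{product}
Let $c\geq2$, and let $M=M_1\times\dots\times M_r$ be a product of admissible spaces. Let $X\subset M$ be a submanifold of codimension $c$ whose class has nonzero restriction to each factor $M_i$. Then $X$ is cumbersome.
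\end{theorem}

\begin{proof}
For each $i$ the projection $X\to\prod_{j\neq i}M_j$ is surjective. By generic smoothness it is smooth over a dense open set. At a point $x$ of a fiber over this open set, the projection $N_x^\vee\to T_{x_i}^*M_i$ is an isomorphism onto the conormal space of the fiber. Each component of the fiber is a submanifold of codimension $c$ of $M_i$, to which Theorem \ref{tang} applies. Hence the points $x\in X$ such that every nonzero $\xi\in N_x^\vee$ has a large $i$-th component form a dense constructible set. Fix a point $x$ which has this property for all $i$.

Let $Y=\prod Y_i$ be a Schubert variety of dimension $c$, translated so that $x$ is a smooth point of it. Put $T=T_xY=\bigoplus T_i$, and let $L=\prod L_i$ be the product of the groups introduced above. A nonzero $\xi=(\xi_i)\in N_x^\vee$ vanishes on $gT$ if and only if $\xi_i$ vanishes on $g_iT_i$ for all $i$. By Lemma \ref{linear}, this defines a subset of $L$ of codimension at least $\sum\dim T_i=c$. As $[\xi]$ varies in a projective space of dimension $c-1$, these subsets cannot cover $L$.

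So $T_xX\oplus gT=T_xM$ for some $g\in L$. Thus some translate of $Y$ meets $X$ transversally at $x$. All nearby translates then meet $X$, and $[X]\cdot[Y]\neq0$.
\end{proof}

To pass to an arbitrary $G/P$, we observe that its small Schubert varieties lie in a product of admissible spaces.

\begin{lemma}\label{model}
Assume that $c\geq2$ and $6c\leq w(M)$. Then $M$ contains a Schubert variety $M'=\prod_{\alpha\in\Sigma}M'_\alpha$, with each $M'_\alpha$ admissible, which contains all the Schubert varieties of $M$ of dimension $c$. Those of them which are contracted to a point by $p_\alpha$ lie in the factor $M'_\alpha$ through the base point.
\end{lemma}

\begin{proof}
Since $w:=w(M)\geq12$, all the components of $D$ are of classical type. Each marked vertex is either an end vertex of $D$, or at distance $\geq w-1$ from every end vertex. We attach to $\alpha\in\Sigma$ a connected subdiagram $D_\alpha$, using Bourbaki's numbering. Marked at $\alpha$, it defines a homogeneous space $M'_\alpha$.
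\begin{enumerate}
\item[1)] If $\alpha$ is an end of a component $A_m$, or the first vertex of $B_m$, $C_m$ or $D_m$, take the chain of $2c$ vertices starting at $\alpha$. Then $M'_\alpha=\PP^{2c}$.
\item[2)] If $\alpha$ is not an end vertex, take the chain of $4c-1$ vertices centered at $\alpha$. It is of type $A$, and $M'_\alpha=\Gr(2c,4c)$.
\item[3)] If $\alpha$ is the last vertex of $B_m$ or $C_m$, or one of the last two vertices of $D_m$, take the last $4c$ vertices. Then $M'_\alpha$ is $\OG(4c+1)$, $\LG(4c)$ or $\OG(4c)$ respectively.
\end{enumerate}
All these spaces are admissible. The vertices of $D_\alpha$ are at distance $\leq2c-1$ from $\alpha$ in the first two cases, and $\leq4c-1$ in the third. The third case occurs at most once in each component of $D$. Marked vertices are at distance $\geq6c$, so the $D_\alpha$ are pairwise disjoint and non-adjacent. Hence the orbit of the base point under the semisimple subgroup with diagram $\bigcup D_\alpha$ is a Schubert variety $M'\cong\prod M'_\alpha$.

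A Schubert variety of dimension $c$ corresponds to an element $u$ of length $c$ of the Weyl group, all of whose right descents lie in $\Sigma$. The support of $u$ is the set of vertices occurring in a reduced expression. The element $u$ is a product of commuting factors, one for each connected component of its support, and each factor contributes a right descent. So each component contains a vertex $\alpha\in\Sigma$. Having at most $c$ vertices, it lies in $D_\alpha$. Therefore the Schubert variety lies in $M'$. If $p_\alpha$ contracts it to a point, then $\alpha$ is the only marked vertex in the support, and it lies in $M'_\alpha$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Under (a), $X$ meets every fiber of $p_\alpha$, so $[X]$ has nonzero restriction to the fiber through the base point. Hence, for each $\alpha\in\Sigma$,
\begin{equation}\label{nondeg}
[X]\cdot[Y]\neq0\ \text{ for some Schubert variety $Y$ of dimension $c$ with $p_\alpha(Y)$ a point.}
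\end{equation}
If $c=1$, it follows that $X$ is an ample divisor; the same is clear under (b). All the statements then follow from the Lefschetz hyperplane theorem. From now on $c\geq2$.

\medskip

i) By Lemma \ref{euler} it is enough to prove that $X$ is cumbersome. Under (b) this is Theorem \ref{product} with $r=1$.

Assume (a), and take $M'$ as in Lemma \ref{model}. After replacing $X$ by a general translate, $X\cap M'$ is smooth of pure codimension $c$ in $M'$, and its class is $[X]|M'$. By \eqref{nondeg}, for each $\alpha$ it has a connected component $X_\alpha$ whose class restricts nontrivially to $M'_\alpha$. Let $\alpha\neq\beta$. All Schubert coefficients being nonnegative, the product $[X_\alpha]\cdot[X_\beta]$ is the sum of the nonzero class $([X_\alpha]|M'_\alpha)\otimes([X_\beta]|M'_\beta)$ and of a class with nonnegative coefficients. So $X_\alpha$ meets $X_\beta$, and they coincide. By Theorem \ref{product} this common component is cumbersome in $M'$. Since $M'$ contains all the Schubert varieties of $M$ of dimension $c$, $X$ is cumbersome in $M$.

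\medskip

ii) We have $\ca(M)\geq w(M)\geq6c$ under (a), and $\ca(M)\geq k+l-1\geq2c+1$ under (b). By \eqref{som}, $\pi_2(M,X)=0$, so $X$ is simply connected. Now apply i), Corollary \ref{cumb} and the relative Hurewicz theorem.

\medskip

iii) The hypotheses give $k+l\geq2k+2c-3\geq4c-1$, so (b) holds. By Theorem \ref{gen} it suffices to prove that $\delta(X)=0$, and we use Lemma \ref{bounds}, ii). Let $\Xi_\rho$ be the part of $\Xi$ where $\lambda\in W_\rho$, for $1\leq\rho\leq k$, and suppose that it is nonempty. The fibers of the map
$$\Xi_\rho\to(\Lambda\cap W_\rho)\times(\Lambda\cap W_\rho),\qquad(g,\lambda)\mapsto(\lambda,g^{-1}\lambda)$$
are cosets of stabilizers, of dimension $\dim G-\dim W_\rho$. By \eqref{dims} and Lemma \ref{isotropic},
\begin{equation}\label{semi}
\dim\Xi_\rho-\dim G\leq2(n-b_\rho+f_\rho)-(2n-b_\rho)=2f_\rho-b_\rho .
\end{equation}
If $\rho=k$, then $b_\rho=f_\rho=0$. If $\rho<k$, then $b_\rho=(k-\rho)(l-\rho)\geq l-k+1\geq2c-2$, while $f_\rho\leq c-1$ by i). In both cases $2f_\rho-b_\rho\leq0$. Hence $\delta(X)=0$.
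\end{proof}

\begin{remarks}\label{last}
i) Under (b) alone, \eqref{semi} gives $\delta(X)\leq\max\{0,\,2c-3-(l-k)\}$. Together with $\delta(X)\leq c-1$, this interpolates between parts ii) and iii) of the Main Theorem.

\medskip

ii) Let $f\colon M\to\PP^n$ be a finite surjective morphism, let $Y\subset\PP^n$ be a general translate of a submanifold of codimension $c$, and put $X=f^{-1}(Y)$. Suppose that $\eta\in H^j(Y,\QQ)$ pulls back to the restriction of a class $\beta\in H^j(M,\QQ)$. Then $\deg(f)\,\eta$ is the restriction of $f_*\beta$. So the surjectivity of $H^j(M,\QQ)\to H^j(X,\QQ)$ implies that of $H^j(\PP^n,\QQ)\to H^j(Y,\QQ)$. A larger range in part iii) would therefore improve Barth's theorem for all submanifolds of codimension $c$ of $\PP^n$.
\end{remarks}

\end{document}
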